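\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Conformally flat closed $\G_2$-structures]{An elementary classification of conformally flat closed $\G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of Ball's theorem that, locally and up to scale, there are only three closed $\G_2$-structures with conformally flat metric. In a conformal chart the torsion is a skew-symmetric matrix, so the classical argument for Killing fields shows that the structure is determined by its torsion at one point. The two non-flat examples are given by formulas from which closedness and conformal flatness can be read off. No curvature is computed.
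\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $\G_2$-structure on a 7-manifold $M$ is a smooth 3-form $\varphi$ that at each point is equal, in a suitable coframe, to
\begin{equation}\label{eq:phi}
\phi = e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\end{equation}
Such coframes are called \emph{$\G_2$-coframes}, and they are all orthonormal for one Riemannian metric $g_\varphi$. The structure is \emph{closed} if $d\varphi=0$. Closed $\G_2$-structures are the starting point both for Joyce's construction of metrics with holonomy $\G_2$ \cite{Joyce} and for the Laplacian flow \cite{Bryant,LW}, and it is natural to ask which metrics they induce.

For locally conformally flat metrics this question was answered by Ball \cite{BallThesis,Ball}. The aim of this article is to give a simpler proof of his result, which appears below as Theorem \ref{thm:class}.

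\begin{thm*}[Ball]
Let $\varphi$ be a closed $\G_2$-structure on $M$ such that $g_\varphi$ is locally conformally flat. Then every point of $M$ has a neighbourhood on which a positive constant multiple of $\varphi$ is isomorphic to an open subset of one of the following:
\begin{align*}
N_1&=\R^7, & \varphi_1&=\phi,\\
N_2&=\{(z,w)\in\R^3\times\R^4 \mid z\neq0\}, & \varphi_2&=\phi+\left(|z|^{-4}-1\right)e^{123},\\
N_3&=\{X\in\mathrm{Herm}_3(\mathbb{C}) \mid \det X=4,\ \tr X^{-1}=0\}, & \varphi_3&=\tfrac{2i}{3}\tr\left((X^{-1}dX)^3\right).
\end{align*}
\end{thm*}

These are Ball's three examples, written in different coordinates. In particular, $N_3\cong\Lambda^2_+\mathbb{CP}^2$. The changes of coordinates are given in Remarks \ref{rem:two} and \ref{rem:three}.

Ball's proof has two steps: a germ is determined by its torsion at one point, and the examples realise every possible torsion up to scale. That plan is kept here. In \cite{Ball} the first step requires decomposing the second-order invariants of $\varphi$ into irreducible $\G_2$-modules, solving the first Bianchi identity, finding the three components of the Weyl tensor (compare Cleyton and Ivanov \cite{CI}), and applying Cartan's theorem on prescribed coframings to the resulting equations on a 21-dimensional bundle. All of this can be avoided by working in a conformal chart. There the first step follows from the equality of mixed partial derivatives and uniqueness for ordinary differential equations. In the second step, $\varphi_2$ and $\varphi_3$ are visibly closed. The metric of $N_2$ is conformally flat by an inversion of $\R^3$, and that of $N_3$ because $N_3$ lies in a light cone.

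Several of the ingredients have precedents. The matrix $T$ of \S\ref{sect:struct} is the full torsion tensor, whose relation to $d\varphi$ and $d{*}\varphi$ is described by Karigiannis \cite{Kar}, and equation (\ref{eq:curl}) is the flat case of his Bianchi-type identity. For closed $\G_2$-structures, Lotay and Wei \cite[\S2]{LW} combine that identity with skew-symmetry to express $\nabla T$ in terms of $T$ and the curvature. The observation used here is that skew-symmetry survives a conformal change, so that the curvature can be removed first. L\^e \cite{Le} obtained a closed 3-form of split $\G_2$ type by restricting the Cartan 3-form to a hypersurface in $\SU(3)$, and $\varphi_3$ is a restriction of the same kind. The calculation of its torsion is a standard cohomogeneity-one calculation, as in Cleyton and Swann \cite{CS}. None of these results is assumed. The only facts quoted about $\G_2$ are the linear algebra in \S\ref{ssect:basic} and the definition (\ref{eq:tau}) of the torsion 2-form.

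\subsection{Organisation}

Section \ref{sect:group} recalls the linear algebra of $\phi$. Section \ref{sect:struct} derives a first-order system for conformally closed $\G_2$-structures that induce the Euclidean metric. In Section \ref{sect:main} the problem is reduced to this system, the examples are verified, and the classification is deduced, together with its consequence for complete metrics.

\section{The group \texorpdfstring{$\G_2$}{G2}}\label{sect:group}

\subsection{Definition and basic properties}\label{ssect:basic}

Give $V=\R^7$ its standard metric, orientation and Hodge star ${*}$, and identify vectors with covectors. The stabiliser of $\phi$ in $\mathrm{GL}(V)$ is the 14-dimensional group $\G_2\subset\SO(7)$. The following standard facts are in \cite[\S2]{Bryant}.

\begin{enumerate}
\item[(a)] The stabiliser in $\mathrm{GL}(V)$ of
\[
{*}\phi=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}
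\]
is $\pm\G_2$. In particular, its Lie algebra consists of skew-symmetric matrices.
\item[(b)] The map $\beta\mapsto{*}(\beta\wedge\phi)$ splits $\Lambda^2V$ into eigenspaces $\Lambda^2_7$ and $\Lambda^2_{14}\cong\mathfrak{g}_2$, with eigenvalues $2$ and $-1$. Hence wedging with $\phi$ is injective on 2-forms, and therefore also on 1-forms.
\item[(c)] The irreducible summands of $\Lambda^3V$ have dimensions $1$, $7$ and $27$. The second is $\Lambda^3_7=\{v\hook{*}\phi \mid v\in V\}$, and
\[
|v\hook{*}\phi|=2|v|,\qquad {*}(v\hook{*}\phi)=-v\wedge\phi.
\]
\item[(d)] Each $\G_2$-orbit in $\Lambda^2_{14}$ contains exactly one form $\tau_1e^{23}+\tau_2e^{45}+\tau_3e^{67}$ with $\tau_1+\tau_2+\tau_3=0$ and $0\leq\tau_1\leq\tau_2$.
\end{enumerate}

\subsection{Forms inducing the Euclidean metric}

The 3-forms that induce the standard metric and orientation make up the compact orbit $\Orb=\SO(7)\cdot\phi$. Facts (a)--(c) hold with any $\sigma\in\Orb$ in place of $\phi$ and a conjugate group in place of $\G_2$. The tangent space $T_\sigma\Orb$ is a 7-dimensional submodule of $\Lambda^3V$, so by (c),
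\begin{equation}\label{eq:tangent}
T_\sigma\Orb=\{v\hook{*}\sigma\mid v\in V\},\qquad T_{{*}\sigma}({*}\Orb)=\{v\wedge\sigma\mid v\in V\}.
\end{equation}
Write $A\cdot\beta=\sum A_{ij}\,e^i\wedge(e_j\hook\beta)$ for the infinitesimal action of a matrix $A$ on a form $\beta$.

\begin{lem}\label{lem:skew}
If $\sigma\in\Orb$ and $A\cdot{*}\sigma=\theta\wedge\sigma$ for some 1-form $\theta$, then $A$ is skew-symmetric.
\end{lem}

\begin{proof}
By (\ref{eq:tangent}), $\theta\wedge\sigma$ is tangent to the $\SO(7)$-orbit of ${*}\sigma$, so it equals $B\cdot{*}\sigma$ for some skew-symmetric $B$. Then $A-B$ annihilates ${*}\sigma$, and is skew-symmetric by (a).
\end{proof}

\section{Structure equations}\label{sect:struct}

\subsection{The torsion 2-form}

If $\varphi$ is a closed $\G_2$-structure, there is a unique 2-form $\tau$ with
\begin{equation}\label{eq:tau}
d{*}_\varphi\varphi=\tau\wedge\varphi,
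\end{equation}
and it lies in $\Lambda^2_{14}$ at every point \cite[Proposition 1]{Bryant}. It is called the \emph{torsion 2-form}. For a triple of real numbers with sum zero, say that $\varphi$ has \emph{type} $(\tau_1,\tau_2,\tau_3)$ at $p$ if
\[
\tau_p=\tau_1\alpha_{23}+\tau_2\alpha_{45}+\tau_3\alpha_{67}
\]
in some $\G_2$-coframe $\alpha_1,\dots,\alpha_7$ at $p$. Here multiple subscripts denote wedge products. By (\ref{eq:phi}) and (b), this is equivalent to
\begin{equation}\label{eq:type}
d{*}_\varphi\varphi=-\alpha_1\wedge\left(\tau_1\alpha_{4567}+\tau_2\alpha_{2367}+\tau_3\alpha_{2345}\right)\quad\text{at } p.
\end{equation}
The entries of a type may be permuted cyclically, since $\phi$ is invariant under cyclic permutation of the index pairs $23$, $45$, $67$. Replacing $\varphi$ by $\lambda^3\varphi$, for a constant $\lambda>0$, multiplies $\tau$ and each $\alpha_j$ by $\lambda$, and so divides the type by $\lambda$.

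\subsection{The equations on Euclidean space}

The next proposition is the key step. It is proved in the same way as the fact that a Killing field is determined by its 1-jet.

\begin{prop}\label{prop:key}
Let $U\subset V$ be a ball centred at $0$, and let $\sigma:U\to\Orb$ be a smooth 3-form with $d\sigma=\theta\wedge\sigma$ for some 1-form $\theta$. Then $\sigma$ is real-analytic, and is determined by the values of $\sigma$ and $d{*}\sigma$ at $0$.
\end{prop}

\begin{proof}
Repeated indices are summed in this proof. By (\ref{eq:tangent}) and (c), there is a matrix-valued function $T$ with
\begin{equation}\label{eq:first}
\partial_j\sigma=T_{jk}\,e_k\hook{*}\sigma,\qquad T_{jk}=\tfrac14\langle\partial_j\sigma,\,e_k\hook{*}\sigma\rangle.
\end{equation}
Since $d=e^j\wedge\partial_j$, the first formula gives
\[
d\sigma=T\cdot{*}\sigma,\qquad d{*}\sigma=-T_{jk}\,e^{jk}\wedge\sigma.
\]
Thus $T$ is skew-symmetric by Lemma \ref{lem:skew}, and then, by (b), $T(0)$ is determined by the values of $\sigma$ and $d{*}\sigma$ at $0$.

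Differentiate the second formula in (\ref{eq:first}) and skew-symmetrise. The second derivatives of $\sigma$ cancel, leaving
\begin{equation}\label{eq:curl}
\partial_iT_{jk}-\partial_jT_{ik}=\tfrac14\langle\partial_j\sigma,\,e_k\hook{*}\partial_i\sigma\rangle-\tfrac14\langle\partial_i\sigma,\,e_k\hook{*}\partial_j\sigma\rangle.
\end{equation}
By the first formula in (\ref{eq:first}), the right-hand side is a universal polynomial $Q_{ijk}$ in $(\sigma,T)$. Because $T$ is skew-symmetric,
\begin{equation}\label{eq:second}
2\,\partial_iT_{jk}=Q_{ijk}-Q_{jki}+Q_{kij}.
\end{equation}

Equations (\ref{eq:first}) and (\ref{eq:second}) say that $u=(\sigma,T)$ satisfies $\partial_iu=F_i(u)$ for universal polynomial maps $F_i$. For $x\in U$, the function $y(t)=u(tx)$ therefore solves
\[
\dot y=x_iF_i(y),\qquad y(0)=u(0).
\]
The solution of this ordinary differential equation is unique and depends analytically on the parameter $x$. Since $u(x)=y(1)$, both claims follow.
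\end{proof}

\section{Closed \texorpdfstring{$\G_2$}{G2}-structures with conformally flat metric}\label{sect:main}

\subsection{The differential analysis}

Proposition \ref{prop:key} will be applied in the following charts.

\begin{lem}\label{lem:chart}
Let $\varphi$ be a closed $\G_2$-structure with $g_\varphi$ locally conformally flat, and let $\alpha$ be a $\G_2$-coframe at $p$. There are coordinates $x$ centred at $p$, with $dx_j=\alpha_j$ at $p$, in which $\varphi=e^{3f}\sigma$, where $\sigma$ takes values in $\Orb$ and
\begin{equation}\label{eq:chart}
d\sigma=-3\,df\wedge\sigma,\qquad f(0)=0,\qquad\sigma(0)=\phi,\qquad (d{*}\sigma)(0)=\tau_p\wedge\phi.
\end{equation}
\end{lem}

\begin{proof}
Take coordinates centred at $p$ in which $g_\varphi=e^{2f}|dx|^2$. After an orthogonal transformation and a dilation, $dx_j=\alpha_j$ at $p$, and so $f(0)=0$. The M\"obius transformation
\[
x\mapsto\frac{x+|x|^2b}{\Delta},\qquad\Delta=1+2\langle b,x\rangle+|b|^2|x|^2,
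\]
agrees with the identity to first order at $0$ and pulls $|dx|^2$ back to $\Delta^{-2}|dx|^2$. It therefore changes $df(0)$ by $-2b$, and $b$ may be chosen to make $df(0)=0$.

The form $\sigma=e^{-3f}\varphi$ induces the Euclidean metric and equals $\phi$ at $0$, so on a ball about $0$ it takes values in $\Orb$. The first equation in (\ref{eq:chart}) is $d\varphi=0$. The last follows from ${*}\sigma=e^{-4f}{*}_\varphi\varphi$ and (\ref{eq:tau}).
\end{proof}

\subsection{Examples}\label{ssect:egs}

Each of the forms $\varphi_1,\varphi_2,\varphi_3$ in the introduction is now shown to be a closed $\G_2$-structure with conformally flat metric, and its type is computed.

\subsubsection{The flat example}

The form $\varphi_1=\phi$ has constant coefficients. It is closed, its metric is flat, and its type is $(0,0,0)$.

\subsubsection{The example on \texorpdfstring{$(\R^3\setminus\{0\})\times\R^4$}{(R3 - 0) x R4}}

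The form $\varphi_2$ is closed, because $e^{123}=dz_1\wedge dz_2\wedge dz_3$ and its coefficient depends only on $z$. With $h=|z|^{-4/3}$, a $\G_2$-coframe is given by $\alpha_j=he^j$ for $j\leq3$ and $\alpha_j=h^{-1/2}e^j$ for $j\geq4$. Hence
\[
g_{\varphi_2}=h^{-1}\left(|z|^{-4}|dz|^2+|dw|^2\right),\qquad {*}_{\varphi_2}\varphi_2=h^{-2}e^{4567}+h\left({*}\phi-e^{4567}\right).
\]
The inversion $z\mapsto z/|z|^2$ shows that $|z|^{-4}|dz|^2$ is flat, so $g_{\varphi_2}$ is conformally flat. At a point with $z=(\rho,0,0)$ and $\rho>0$, one has $dh/h=-\tfrac43\rho^{1/3}\alpha_1$, and so
\[
d{*}_{\varphi_2}\varphi_2=-\tfrac43\rho^{1/3}\alpha_1\wedge\left(-2\alpha_{4567}+\alpha_{2367}+\alpha_{2345}\right).
\]
By (\ref{eq:type}) and a cyclic permutation, the type at this point is
\begin{equation}\label{eq:type2}
\tfrac43\rho^{1/3}\,(1,1,-2).
\end{equation}

\begin{remark}\label{rem:two}
Ball's second example \cite[\S4.2.2]{Ball} is the form
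\[
\tfrac49t^2\,dt\wedge\beta_1\wedge\beta_2+256\,t^{-4}dt\wedge\Omega_1+\tfrac{512}{3}t^{-3}\left(\beta_1\wedge\Omega_2+\beta_2\wedge\Omega_3\right)
\]
on the space of $(t,n_1,v)\in\R_+\times S^2\times\R^4$. Here $(n_1,n_2,n_3)$ is an oriented orthonormal frame of $\R^3$, $dn_1=-2(\beta_1n_2+\beta_2n_3)$, and $\Omega_a$ is the self-dual form with components $n_a$ in the basis $dv_{12}+dv_{34}$, $dv_{13}-dv_{24}$, $-dv_{14}-dv_{23}$. It is the pullback of $\varphi_2$ under the diffeomorphism $z=-27t^{-3}n_1$, $w=\tfrac{16}{9}v$. The underlying manifold is called $\R^7\setminus\{0\}$ in \cite{Ball}, but is in fact $\R^7\setminus\R^4$.
\end{remark}

\subsubsection{The example on \texorpdfstring{$\Lambda^2_+\mathbb{CP}^2$}{the self-dual 2-forms over CP2}}

Matrix inversion identifies $N_3$ with the level set $\det=1/4$ in the 8-dimensional space of traceless Hermitian matrices. This is a regular level set by homogeneity, so $N_3$ is a smooth 7-manifold. The form $\varphi_3$ is closed, being a constant multiple of the restriction of the Cartan 3-form of $\mathrm{GL}(3,\mathbb{C})$.

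\smallskip
\emph{A conformally flat metric.} The Lorentzian quadratic form
\[
q(X)=\tfrac12\left(\tr X^2-(\tr X)^2\right)
\]
on Hermitian matrices equals $-\det X\,\tr X^{-1}$ for invertible $X$, so $N_3$ lies in its light cone. For any function $Y$ with values in this cone and any real function $\kappa$, the relations $q(Y)=q(Y,dY)=0$ give
\begin{equation}\label{eq:cone}
q\left(d(\kappa Y)\right)=\kappa^2q(dY).
\end{equation}
A non-zero point of the cone has non-zero trace, so on $N_3$ one may write $X=\kappa(I+Z)$ with $\kappa\neq0$, $\tr Z=0$ and $\tr Z^2=6$. Since $\det X$ is constant, the radial direction is not tangent to $N_3$, and $X\mapsto Z$ is a local diffeomorphism to a round 7-sphere. By (\ref{eq:cone}),
\[
g=q(dX)=\tfrac12\kappa^2\tr\left((dZ)^2\right)
\]
is a locally conformally flat Riemannian metric on $N_3$.

\smallskip
\emph{A $\G_2$-coframe.} The eigenvalues of $X^{-1}$ have sum zero and product $1/4$, so $X$ has eigenvalues $x_1>0>x_3\geq x_2$. Write $x_2/x_3=s=e^{2r}$, with $r\geq0$, and put $C=(\cosh r)^{2/3}$. The equations defining $N_3$ then give $X=kDk^{-1}$, where $k\in\SU(3)$ and
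\[
D=\diag(x_1,x_2,x_3)=C^{-1}\diag\left(1,\,-1-s,\,-1-s^{-1}\right).
\]
Work on the dense open set $r>0$, where $k$ can locally be chosen smoothly. Let $\mu=k^{-1}dk$ and $(\nu_1,\nu_2,\nu_3)=(\mu_{23},\mu_{12},i\mu_{31})$. Define real 1-forms $\alpha_1,\dots,\alpha_7$ by
\begin{equation}\label{eq:coframe}
\begin{gathered}
\alpha_1=2\,dr/C,\qquad \zeta_a=\alpha_{2a}+i\alpha_{2a+1}=f_a\nu_a,\\
f_a=P_a/C,\qquad (P_1,P_2,P_3)=\left(s-s^{-1},\,2+s,\,2+s^{-1}\right).
\end{gathered}
\end{equation}
The Hermitian matrix $E=k^{-1}(dX)k=dD+[\mu,D]$ has diagonal $dD$ and off-diagonal entries $E_{jl}=(x_l-x_j)\mu_{jl}$, that is,
\[
E_{23}=\zeta_1,\qquad E_{12}=-\zeta_2,\qquad E_{31}=-i\zeta_3.
\]
Equation (\ref{eq:cone}) gives $q(dD)=-C^{-2}\,ds\,d(s^{-1})=\alpha_1^2$, and so $g=q(E)=\sum\alpha_j^2$.

For each of $(j,l)=(1,2),(2,3),(3,1)$, the formula for $D$ gives $d\log|x_j/x_l|=\tfrac14x_jx_l\,\alpha_1$. With the first sum taken over these three pairs,
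\begin{align*}
\tr\left((D^{-1}E)^3\right)
&=3\sum\frac{d\log|x_j/x_l|}{x_jx_l}\wedge E_{jl}\wedge\overline{E_{jl}}
+\frac{6i}{\det D}\operatorname{Im}\left(E_{12}\wedge E_{23}\wedge E_{31}\right)\\
&=-\tfrac{3i}{2}\left(\alpha_{123}+\alpha_{145}+\alpha_{167}+\operatorname{Re}(\zeta_1\wedge\zeta_2\wedge\zeta_3)\right).
\end{align*}
The last bracket is (\ref{eq:phi}) written in the coframe $\alpha$, and $D^{-1}E$ is conjugate to $X^{-1}dX$. Thus, where $r>0$, the form $\varphi_3$ is a $\G_2$-structure with $\G_2$-coframe $\alpha$ and metric $g$. The property of being equal to (\ref{eq:phi}) in some $g$-orthonormal coframe passes to limits, because $\mathrm{O}(7)$ is compact. Hence $\varphi_3$ is a $\G_2$-structure with metric $g$ on all of $N_3$.

\smallskip
\emph{The type.} Let $(a,b,c)$ run over the cyclic permutations of $(1,2,3)$, and put $\omega_a=\tfrac i2\nu_a\wedge\bar\nu_a$ and $\Upsilon=\operatorname{Im}(\nu_1\wedge\nu_2\wedge\nu_3)$. Then
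\[
{*}_{\varphi_3}\varphi_3=\sum f_b^2f_c^2\,\omega_b\wedge\omega_c-f_1f_2f_3\,\alpha_1\wedge\Upsilon.
\]
The equation $d\mu=-\mu\wedge\mu$ gives $d\nu_a\equiv-i\,\bar\nu_b\wedge\bar\nu_c$ modulo the diagonal entries of $\mu$. These entries drop out of $d\omega_a$ and $d\Upsilon$, as $\omega_a$ and $\Upsilon$ are invariant under the diagonal torus. Therefore
\[
d(\omega_b\wedge\omega_c)=0,\qquad d\Upsilon=-4\sum\omega_b\wedge\omega_c.
\]
It follows that $d{*}_{\varphi_3}\varphi_3$ has the form (\ref{eq:type}), with
\[
\tau_a\alpha_1=\frac{4f_a}{f_bf_c}\,\alpha_1-2\,d\log(f_bf_c)
=C\left(\frac{4P_a-(P_bP_c)'}{P_bP_c}+\frac43\,t\right)\alpha_1,
\]
where the prime is $d/dr=2s\,d/ds$ and $t=\tanh r=(s-1)/(s+1)$. For $a=1,2,3$, the first term in the bracket equals $0$, $4/(1+s)=2-2t$ and $-4s/(1+s)=-2-2t$ respectively. The $\tau_a$ sum to zero, and the type is
\begin{equation}\label{eq:type3}
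\tfrac23C\,(2t,\ 3-t,\ -3-t),\qquad t=\tanh r\in[0,1).
\end{equation}
The case $r=0$ follows by taking a limit of $\G_2$-coframes, as before.

\begin{remark}\label{rem:three}
Send $X\in N_3$ to its positive eigenline $\ell\in\mathbb{CP}^2$, together with the traceless part of $\log(-X|_{\ell^\perp})$, which has eigenvalues $\pm r$. This identifies $N_3$ with the vector bundle $\SU(3)\times_{\mathrm{U}(2)}\mathfrak{su}(2)$, which is $\Lambda^2_+\mathbb{CP}^2$ for the orientation opposite to the complex one. The coframe (\ref{eq:coframe}) is exactly the one that defines Ball's third example \cite[\S4.2.3]{Ball}, where $\nu_a$ is written $\eta_{2a}+i\eta_{2a+1}$.
\end{remark}

\subsection{The classification theorem}

\begin{thm}\label{thm:unique}
Let $\varphi$ and $\varphi'$ be closed $\G_2$-structures with locally conformally flat metrics, having a common type at points $p$ and $p'$. Then there is a diffeomorphism between neighbourhoods of these points that takes $p$ to $p'$ and $\varphi$ to $\varphi'$. Moreover, $\varphi$ is real-analytic in the coordinates of Lemma \ref{lem:chart}.
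\end{thm}

\begin{proof}
Choose $\G_2$-coframes at $p$ and $p'$ in which the torsion 2-forms have the same components, and apply Lemma \ref{lem:chart} to each. By (\ref{eq:chart}) and Proposition \ref{prop:key}, the resulting forms $\sigma$ and $\sigma'$ are equal and real-analytic near $0$. By (b), the equation $d\sigma=-3\,df\wedge\sigma$ determines $df$ algebraically from $\sigma$ and $d\sigma$. Since $f(0)=f'(0)=0$, the functions $f$ and $f'$ are also equal and real-analytic. Hence so are $\varphi=e^{3f}\sigma$ and $\varphi'=e^{3f'}\sigma'$.
\end{proof}

\begin{thm}\label{thm:class}
Let $\varphi$ be a closed $\G_2$-structure on $M$ such that $g_\varphi$ is locally conformally flat. Then every $p\in M$ has a neighbourhood on which a positive constant multiple of $\varphi$ is isomorphic to an open subset of $(N_1,\varphi_1)$, $(N_2,\varphi_2)$ or $(N_3,\varphi_3)$.
\end{thm}

\begin{proof}
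By (d), $\varphi$ has a type $(\tau_1,\tau_2,-\tau_1-\tau_2)$ at $p$ with $0\leq\tau_1\leq\tau_2$. If $\tau_2=0$, this is the type of $\varphi_1$. If $0<\tau_1=\tau_2$, it is a positive multiple of (\ref{eq:type2}). If $\tau_1<\tau_2$, it is a positive multiple of (\ref{eq:type3}) with $t=3\tau_1/(\tau_1+2\tau_2)\in[0,1)$. Rescale $\varphi$ so that the types agree, and apply Theorem \ref{thm:unique}.
\end{proof}

The global statement in \cite{Ball} also follows.

\begin{cor}
Suppose in addition that $M$ is connected and $g_\varphi$ is complete. Then $(M,\varphi)$ is a quotient of $(V,\phi)$ by a discrete subgroup of $\G_2\ltimes V$.
\end{cor}

\begin{proof}
Suppose that $\tau_p\neq0$. After rescaling, the preceding proof identifies the germ of $\varphi$ at $p$ with the germ of $N_2$ at a point with $z=(\rho,0,0)$, or with a germ of $N_3$. From that point follow the curve on which $\rho$ increases with $w$ fixed, or on which $r$ increases with $k$ fixed. The form of the metrics shows that this curve is a geodesic. It has finite length $L$, because $\int^\infty\rho^{-4/3}d\rho$ and $\int^\infty C^{-1}dr$ converge, and $|\tau|$ tends to infinity along it by (\ref{eq:type2}) and (\ref{eq:type3}).

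The corresponding geodesic from $p$ in $M$ is defined for all time. By Theorem \ref{thm:unique}, $|\tau|^2$ is a real-analytic function of arclength along each of the two geodesics. These functions agree near $0$, hence on $[0,L)$, which contradicts the continuity of $\tau$ on $M$.

Thus $\tau$ vanishes identically, and $\varphi$ is locally isomorphic to $\phi$. The universal cover of $M$ is then Euclidean space with a parallel 3-form, which may be taken to be $\phi$, and the deck transformations preserve this form.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BallThesis} G.~Ball, \emph{Seven-dimensional geometries with special torsion}, PhD thesis, Duke University, 2019.

\bibitem{Ball} G.~Ball, \emph{Closed $\G_2$-structures with conformally flat metric}, arXiv:2002.01634 (2020).

\bibitem{Bryant} R.~L.~Bryant, \emph{Some remarks on $\G_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109; arXiv:math/0305124.

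\bibitem{CI} R.~Cleyton and S.~Ivanov, \emph{Curvature decomposition of $\G_2$-manifolds}, J. Geom. Phys. \textbf{58} (2008), 1429--1449.

\bibitem{CS} R.~Cleyton and A.~Swann, \emph{Cohomogeneity-one $\G_2$-structures}, J. Geom. Phys. \textbf{44} (2002), 202--220.

\bibitem{Joyce} D.~D.~Joyce, \emph{Compact Riemannian 7-manifolds with holonomy $\G_2$. I, II}, J. Differential Geom. \textbf{43} (1996), 291--328, 329--375.

\bibitem{Kar} S.~Karigiannis, \emph{Flows of $\G_2$-structures, I}, Q. J. Math. \textbf{60} (2009), 487--522.

\bibitem{Le} H.~V.~L\^e, \emph{The existence of closed 3-forms of $\tilde{\G}_2$-type on 7-manifolds}, arXiv:math/0603182 (2006).

\bibitem{LW} J.~D.~Lotay and Y.~Wei, \emph{Laplacian flow for closed $\G_2$ structures: Shi-type estimates, uniqueness and compactness}, Geom. Funct. Anal. \textbf{27} (2017), 165--233.

\end{thebibliography}

\end{document}
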